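\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\Res}{Res}

\title[Inverse Scattering for Potentials with van der Waals Tails]{The Backscattering and Fixed Angle Inverse Problems for Potentials with van der Waals Tails}
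\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Schr\"odinger equation in $\R^3$ with a bounded real potential that is arbitrary in some ball and equals a finite sum of the inverse powers $r^{-4},r^{-6},\ldots$ outside of it. We prove that if this sum is not zero, then the backscattering data determine the potential among all potentials of this form. The same is true for the scattering data of a single incident direction. The tail and its center are unknown, and no smallness, smoothness, symmetry or genericity is assumed inside the ball. The proof continues the data to the logarithmic cover of the punctured wave number plane. At high energies one turn around the origin multiplies the partial waves by distinct phases, given by the Floquet exponents of the tail, while the Born approximation stays valid uniformly on all sheets. An average over the sheets then separates the partial waves.
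\end{abstract}

\maketitle

\section{Introduction}

This paper proves global uniqueness in the inverse backscattering problem and in the fixed angle inverse scattering problem for three dimensional potentials with a tail of van der Waals type. In the first problem a target is illuminated from many directions and only the echo returning to the source is recorded. In the second there is one incident direction, and the scattered wave is recorded in many directions. In both cases the data depend on three variables, as does the unknown. Inverse power tails are the standard model for the long range part of atomic interactions. Examples are the polarization potential $-Cr^{-4}$ between a charge and a neutral atom, the dispersion potential $-C_6r^{-6}-C_8r^{-8}-C_{10}r^{-10}$ between two neutral atoms, and the Lennard-Jones potential.

The difficulty of both problems is that the high energy limit of the data sees too little. The low frequencies of the potential enter the Born approximation of the backscattering data only at low energies, where multiple scattering cannot be neglected. We get around this by using the branch point that an inverse power tail creates at zero energy. On a distant sheet of the resulting Riemann surface the tail acts like a lens which bends a ray by a large angle, depending on its impact parameter. Rays that cross the target without being deflected by it then contribute to the data, and they carry its X-ray transform.

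The tail may be arbitrarily weak and may decay like an arbitrarily high power, but it has to be present. We do not settle the two problems in the class of compactly supported potentials. Since the proof relies on analytic continuation, we make no claims about stability.

\subsection{Problem setting and the main result}

\begin{defn}\label{def:class}
We denote by $\mathcal V$ the set of real valued $V\in L^\infty(\R^3)$ for which there are $x_0\in\R^3$, $R>0$, $J\geq2$ and $c_2,\ldots,c_J\in\R$ such that
\begin{equation}\label{eq:tail}
V(x)=W(|x-x_0|)\quad\text{for }|x-x_0|>R,\qquad\text{where}\quad W(r)=\sum_{j=2}^Jc_jr^{-2j}.
\end{equation}
We call $W$ the \emph{tail}, $x_0$ the \emph{center}, and the restriction of $V$ to $\{|x-x_0|<R\}$ the \emph{core}.
\end{defn}

Let $R_0(k)$ be the operator with kernel $e^{ik|x-y|}/(4\pi|x-y|)$. For $V\in\mathcal V$, $k>0$ and $\theta\in\Sph$ the Lippmann--Schwinger equation $\psi=e^{ik\theta\cdot x}-R_0(k)V\psi$ has a unique bounded solution $\psi(x;k,\theta)$, see \cite{Ag} and \cite[Section XI.6]{ReS}. The \emph{scattering amplitude} is
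\[
A_V(k,\omega,\theta)=-\frac1{4\pi}\int_{\R^3}e^{-ik\omega\cdot x}V(x)\psi(x;k,\theta)\,dx,\qquad\omega\in\Sph.
\]
We compare two potentials under the following assumption.

\begin{hypothesis}\label{hyp}
Let $V_1,V_2\in\mathcal V$. There are a nonempty open interval $I\subset(0,\infty)$ and a nonempty open set $\Omega\subset\Sph$ such that one of the following holds.
\begin{itemize}
\item[(B)] $A_{V_1}(k,-\theta,\theta)=A_{V_2}(k,-\theta,\theta)$ for all $k\in I$ and $\theta\in\Omega$.
\item[(F)] For one fixed $\theta_0\in\Sph$, we have $A_{V_1}(k,\omega,\theta_0)=A_{V_2}(k,\omega,\theta_0)$ for all $k\in I$ and $\omega\in\Omega$.
\end{itemize}
\end{hypothesis}

The result of the paper is the next theorem.

\begin{thm}\label{thm:main}
Let $V_1,V_2\in\mathcal V$, and assume that at least one of them is not compactly supported. If Hypothesis \ref{hyp} holds, then $V_1=V_2$ almost everywhere.
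\end{thm}

\begin{rem}
The two potentials are not assumed to have the same tail, center or radius. As a special case, fix any $\eps\neq0$ and any integer $j\geq2$, and let $V_0=\eps|x|^{-2j}1_{\{|x|>1\}}$. Then each of the two data sets of $V_0+q$ determines $q$ among all real, bounded and compactly supported functions.
\end{rem}

\subsection{Previous literature}

The injectivity of the backscattering map and of the fixed angle map are longstanding questions, and they have mostly been studied for compactly supported potentials. Their history is reviewed in \cite{RU,RS1}, where gaps in some claimed solutions are also pointed out.

Eskin and Ralston \cite{ER} proved that the backscattering map is a local isomorphism on a dense open set of potentials, and Stefanov \cite{St2} proved generic uniqueness for both problems. Backscattering data distinguish two potentials that are ordered \cite{St1} or small \cite{MU}. Rakesh and Uhlmann \cite{RU} obtained uniqueness when the angular derivatives of the difference of the potentials are controlled by the difference itself. For the fixed angle problem it is known that the data distinguish the zero potential \cite{BLM}. Rakesh and Salo proved uniqueness from two opposite incident directions \cite{RS1}, and from one direction under symmetry or horizontal control conditions \cite{RS1,RS2}. The leading singularities of a potential can be recovered from either data set \cite{GU,Ru,RV}. The results closest to ours are those of \cite{RU,RS1,RS2}. Theorem \ref{thm:main} concerns a different class of potentials, and in this class it needs no condition on the difference $V_1-V_2$.

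The asymptotics of a slowly decaying potential can be read from the forward singularities of the amplitude at a fixed energy \cite{JS,WY}. These singularities are not part of the backscattering data, so we recover the tail in another way.

The branch point at zero energy is well known in atomic physics. It underlies the modified effective range theory of O'Malley, Spruch and Rosenberg \cite{OSR}, in which the coefficient of $r^{-4}$ appears in the low energy expansion of the amplitude. Floquet solutions of the radial equation and their exponents are the basis of Gao's quantum defect theory for the tails $r^{-6}$ and $r^{-4}$ \cite{Ga1,Ga2}. Identities between the sheets of the scattering matrix are also familiar in even dimensional scattering, see \cite{CH}. The integral transforms that appear at the end of our proof go back to Cormack \cite{Co}. Our contribution is a high energy analysis that is uniform over all sheets, together with its use in the inverse problem for a core without symmetry.

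\subsection{Outline of the proof of Theorem \ref{thm:main}}

Section \ref{sec:prelim} continues the amplitude meromorphically to the Riemann surface $\Lambda$ of the logarithm (Proposition \ref{prop:continuation}). The passage from one sheet to the next is described by the monodromy of the radial equation of the tail.

In Section \ref{sec:tail} we recover the tail and the center. For a real compactly supported potential one has $A(-k)=\overline{A(k)}$. We show that in the class $\mathcal V$ the defect in this identity does not depend on the core (Lemma \ref{lem:defect}), and that it determines the tail (Theorem \ref{thm:tail}).

Section \ref{sec:core} recovers the core. We fix a large $k>0$ and view the data at the points $ke^{2\pi im}\in\Lambda$ as a sequence in $m$. The Born approximation holds uniformly in $m$ (Lemma \ref{lem:sheets}). The partial waves with $l$ comparable to $k$ enter this sequence with frequencies that we compute (Lemma \ref{lem:floquet}) and show to be distinct (Lemma \ref{lem:distinct}). Bessel's inequality in $m$ separates them, and letting $k\to\infty$ yields Abel type equations for $V_1-V_2$ that have only the trivial solution (Propositions \ref{prop:back} and \ref{prop:fixed}).

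\section{Preliminary Material}\label{sec:prelim}

Subsection \ref{sub:special} collects the facts on special functions that we need. Subsection \ref{sub:radial} treats the radial equation of the tail, and Subsection \ref{sub:cont} the continuation of the amplitude. Throughout, $l\geq0$ is an integer and $L=l+\frac12$. We write $r=|x|$, $\hat x=x/r$, and $[y_1,y_2]=y_1y_2'-y_1'y_2$ for the Wronskian. The Legendre polynomials are $P_l$, and the Chebyshev polynomials of the first and second kind are $T_n$ and $U_n$.

\subsection{Special functions}\label{sub:special}

The Riccati--Bessel functions
\[
u_l(z)=\sqrt{\pi z/2}\,J_L(z),\qquad v_l(z)=i\sqrt{\pi z/2}\,H^{(1)}_L(z)
\]
are single valued on $\C\setminus\{0\}$ and solve $y''=(l(l+1)z^{-2}-1)y$. They satisfy $[v_l,u_l]=1$, $u_l(-z)=(-1)^{l+1}u_l(z)$, and $v_l(z)\sim(-i)^le^{iz}$ as $z\to+\infty$. For $z>0$ we have $u_l=\operatorname{Im}v_l$ and $v_l(-z)=(-1)^l\overline{v_l(z)}$, and $|v_l|$ is positive and nonincreasing. The power series show that, as $l\to\infty$,
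\begin{equation}\label{eq:large_order}
u_l(z)=\frac{z^{l+1}}{(2l+1)!!}(1+o(1)),\qquad v_l(z)=(2l-1)!!\,z^{-l}(1+o(1)),
\end{equation}
where the terms $o(1)$ are entire and tend to zero locally uniformly. The partial wave expansions of a plane wave and of the kernel of $R_0$ give
\begin{gather}
e^{izt}=\sum_{l}(2l+1)i^l\frac{u_l(z)}{z}P_l(t),\label{eq:plane}\\
u_l(z)v_l(z)=\frac z2\int_{-1}^1\frac{e^{izb(t)}}{b(t)}P_l(t)\,dt,\qquad b(t):=\sqrt{2-2t}.\label{eq:product}
\end{gather}
We also use the inequalities
\begin{equation}\label{eq:krasikov}
u_l(z)^2\leq\frac{z}{|z^2-l(l+1)|^{1/2}}\quad(z>0),\qquad |v_l(z)|^2\leq\frac{z}{(z^2-L^2)^{1/2}}\quad(z>L).
\end{equation}
The first is due to Krasikov \cite{Kr} (it is trivial for $l=0$), and the second is in \cite[\S13.74]{Wa}.

\begin{lem}\label{lem:bessel}
There is an absolute constant $C$ such that for all $l$ and all $k,R,z>0$,
\[
\int_0^Ru_l(kr)^2\,dr\leq2R,\qquad |u_l(z)v_l(z)|\leq\mu_l(z):=C\min\{z^{1/2},zL^{-1/2}\}.
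\]
\end{lem}

\begin{proof}
Integrating the first inequality in \eqref{eq:krasikov} gives the first claim. Bernstein's inequality $|P_l(\cos\vartheta)|\leq C(L\sin\vartheta)^{-1/2}$ and \eqref{eq:product} give $|u_lv_l|\leq CzL^{-1/2}$. This proves the second claim for $z\leq2L$. For $z\geq2L$ we have $|u_lv_l|\leq|v_l|^2\leq2$ by \eqref{eq:krasikov}.
\end{proof}

For a polynomial $p$ and $g\in L^\infty(0,R)$ we set
\[
(\cC_pg)(\rho)=\int_\rho^Rg(r)\frac{r\,p(\rho/r)}{\sqrt{r^2-\rho^2}}\,dr\quad\text{for }0<\rho<R,\qquad(\cC_pg)(\rho)=0\quad\text{for }\rho\geq R.
\]

\begin{lem}\label{lem:abel}
If $p(1)\neq0$ and $\cC_pg=0$ almost everywhere, then $g=0$.
\end{lem}

\begin{proof}
By Fubini's theorem,
\[
0=\int_0^R\rho^n(\cC_pg)(\rho)\,d\rho=\int_0^Rg(r)r^{n+1}dr\int_0^1\frac{t^np(t)}{\sqrt{1-t^2}}\,dt.
\]
The last integral is nonzero for large $n$, because the weight concentrates at $t=1$. Thus all high moments of $g$ vanish, and $g=0$ by the Weierstrass theorem.
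\end{proof}

These transforms arise from the following limit.

\begin{lem}\label{lem:radial_limit}
Fix $d\in\Z$. If $k\to\infty$ and $l/k\to\rho>0$, then
\[
u_l(kr)u_{l+d}(kr)\longrightarrow 1_{\{r>\rho\}}\frac{r\,T_{|d|}(\rho/r)}{2\sqrt{r^2-\rho^2}}\qquad\text{weakly in }L^{3/2}(0,R).
\]
\end{lem}

\begin{proof}
The products are bounded in $L^{3/2}(0,R)$ by \eqref{eq:krasikov}. So it is enough to test them against smooth functions with compact support in $(0,R)\setminus\{\rho\}$. We use Debye's asymptotics \cite[\S\S8.4--8.41]{Wa}. Locally uniformly in $0<r<\rho$ they give $u_l(kr)\to0$. Locally uniformly in $r>\rho$ they give
\[
u_l(kr)=(\sin\beta)^{-1/2}\cos\phi+o(1),\qquad\phi=kr\sin\beta-L\beta-\frac\pi4,\qquad\cos\beta=\frac L{kr}.
\]
Here $\partial_L\phi=-\beta$ and $\partial_r\phi=k\sin\beta$. Hence the product equals
\[
\frac{\cos d\beta+\cos(2\phi-d\beta)}{2\sin\beta}+o(1),
\]
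and an integration by parts in $r$ shows that the second cosine does not contribute to the limit.
\end{proof}

There is a similar statement on the sphere. Let $Y_l^\nu(\vartheta,\varphi)$ be the orthonormal spherical harmonics, with $Y_l^0=\sqrt{(2l+1)/4\pi}\,P_l(\cos\vartheta)$. For fixed $\nu\in\Z$ the functions $\sqrt{\sin\vartheta}\,Y_l^\nu$ are uniformly bounded. With a suitable choice of signs they equal $\pi^{-1}\cos(L\vartheta-\pi/4+\nu\pi/2)e^{i\nu\varphi}+o(1)$ as $l\to\infty$, locally uniformly in $0<\vartheta<\pi$ \cite[Theorems 7.32.2 and 8.21.8]{Sz}. By the Riemann--Lebesgue lemma it follows that, for fixed $d$ and $\nu$,
\begin{equation}\label{eq:angular_limit}
\sin\vartheta\;Y_l^0\,\overline{Y_{l+d}^\nu}\longrightarrow\frac1{2\pi^2}\cos\Big(d\vartheta+\frac{\nu\pi}2\Big)e^{-i\nu\varphi}\qquad\text{weak-$*$ in }L^\infty(d\vartheta\,d\varphi).
\end{equation}

\subsection{The radial equation and its monodromy}\label{sub:radial}

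In the variable $z=kr$ the radial Schr\"odinger equation of the tail $W$ is
\begin{equation}\label{eq:ode}
y''=\Big(\frac{l(l+1)}{z^2}+Q_w(z)-1\Big)y,\qquad Q_w(z)=\sum_{j=2}^Jw_jz^{-2j},
\end{equation}
with the parameter $w=w(k):=(c_jk^{2j-2})_{j=2}^J$. We allow all $w\in\C^{J-1}$ and regard the solutions as holomorphic functions of $z\in\Lambda$. The positive axis is identified with the ray $\arg z=0$ in $\Lambda$.

\begin{lem}\label{lem:jost}
Equation \eqref{eq:ode} has a unique solution $e_l(z;w)$ with $e_l\sim(-i)^le^{iz}$ as $z\to+\infty$. It is holomorphic on $\Lambda\times\C^{J-1}$. For $z>0$ and $\eps=\int_z^\infty\mu_l|Q_w|\,dt$ we have
\[
|e_l(z)/v_l(z)-1|\leq e^{2\eps}-1,\qquad|[e_l,u_l](z)-1|\leq\eps e^{2\eps}.
\]
\end{lem}

\begin{proof}
By variation of constants, $h=e_l/v_l$ is the bounded solution of
\[
h(z)=1+\int_z^\infty\Big(u_l(t)v_l(t)-u_l(z)v_l(z)\frac{v_l(t)^2}{v_l(z)^2}\Big)Q_w(t)h(t)\,dt.
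\]
The expression in parentheses is bounded by $2\mu_l(t)$, since $|v_l|$ is nonincreasing and $\mu_l$ is increasing. Iteration gives existence, uniqueness, holomorphy in $w$ and the first estimate. The equation \eqref{eq:ode} extends $e_l$ to $\Lambda$. The second estimate follows from $[e_l,u_l](z)=1+\int_z^\infty Q_we_lu_l\,dt$.
\end{proof}

The coefficients of \eqref{eq:ode} are even. Therefore the formula
\[
(\cM y)(z)=(-1)^ly(ze^{i\pi})
\]
defines a linear map $\cM$ of the two dimensional solution space. We define the entire function $s_l(w)$ by $\tr\cM=2is_l(w)$.

\begin{lem}\label{lem:monodromy}
We have $\det\cM=-1$ and $\cM^2=1+2is_l\cM$. If $w$ is real, then $s_l(w)$ is real and $\cM e_l=\overline{e_l}$ on the positive axis.
\end{lem}

\begin{proof}
The identity $[\cM y_1,\cM y_2]=-[y_1,y_2]$ and the Cayley--Hamilton theorem give the first two claims. Let $w$ be real. The antilinear involution $y\mapsto\overline{y(\bar z)}$ conjugates $\cM$ to $\cM^{-1}$. Hence $\overline{\tr\cM}=\tr\cM^{-1}=-\tr\cM$. By the theory of irregular singular points of rank one \cite[Chapter 7, \S2]{Ol}, the asymptotics $e_l\sim(-i)^le^{iz}$ hold in the whole sector $0\leq\arg z\leq\pi$. Thus $\cM e_l\sim i^le^{-iz}$ as $z\to+\infty$, and this property characterizes $\overline{e_l}$.
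\end{proof}

From now on we fix $W$ and $R$. For $k\in\Lambda$ we put $w=w(k)$ and define
\[
F_l(k)=[e_l,u_l](kR),\qquad E_l(k)=[v_l,e_l](kR).
\]
These functions are holomorphic on $\Lambda$, and $F_lv_l+E_lu_l$ has the same Cauchy data as $e_l$ at $z=kR$. In other words, $F_l$ is the Jost function of the truncated tail. For real $k\geq1$ and $t\geq kR$ we have $|Q_{w(k)}(t)|=k^{-2}|W(t/k)|\leq Ct^{-2}$. So Lemma \ref{lem:jost} gives
\begin{equation}\label{eq:F_high}
\sup_l|F_l(k)-1|\leq Ck^{-1/2},\qquad k\geq1.
\end{equation}
Since $w(k)$ depends only on $k^2$, the parity of $u_l$ and $v_l$ yields for $n,m\in\Z$
\begin{equation}\label{eq:F_sheets}
F_l(ke^{in\pi})=[\cM^ne_l,u_l](kR),\qquad E_l(ke^{2\pi im})=[v_l,\cM^{2m}e_l](kR).
\end{equation}
In the same way Lemma \ref{lem:monodromy} yields
\begin{equation}\label{eq:F_conj}
F_l(ke^{i\pi})=\overline{F_l(k)},\qquad E_l(ke^{i\pi})=-\overline{E_l(k)}\qquad\text{for }k>0.
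\end{equation}

The next lemma makes the partial wave series converge on all of $\Lambda$.

\begin{lem}\label{lem:large_l}
As $l\to\infty$ we have $s_l(w)=O(l^{-3})$, uniformly for bounded $w$. Locally uniformly in $k\in\Lambda$ we have
\[
F_l(k)\to1,\qquad\frac{F_l(ke^{i\pi})}{F_l(k)}=1+O(l^{-3}),\qquad E_l(k)\int_0^R|u_l(kr)|^2dr=O(l^{-2}).
\]
\end{lem}

\begin{proof}
Let $w$ and $k$ range over compact sets, and choose $0<z_0<z_1$ with $z_0<|kR|<z_1$. Consider the Banach algebra of even Laurent series $\eta=\sum_n\eta_nz^{2n}$ with the norm $\sum_n|\eta_n|\max\{z_0^{2n},(3z_1)^{2n}\}$. A function $y$ with $zy'/y=\frac12\pm L+\eta$ solves \eqref{eq:ode} if
\begin{equation}\label{eq:riccati}
(z\partial_z\pm2L)\eta=z^2(Q_w-1)-\eta^2.
\end{equation}
The operator on the left multiplies $z^{2n}$ by the odd integer $2n\pm2L$. Its inverse therefore has norm at most one, and it maps the Laurent polynomial $z^2(Q_w-1)$ to an element of norm $O(L^{-1})$. For large $l$ the contraction principle gives solutions $\eta^\pm$ of \eqref{eq:riccati} of norm $O(L^{-1})$. As $z^2(Q_w-1)$ has no constant term, the constant term of \eqref{eq:riccati} shows that $\eta^\pm_0=O(L^{-3})$. We obtain the Floquet solutions
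\[
y_\pm=z^{\frac12\pm L+\eta^\pm_0}\exp\sum_{n\neq0}\frac{\eta_n^\pm z^{2n}}{2n},\qquad\cM y_\pm=\mp e^{i\pi\eta_0^\pm}y_\pm.
\]
Since $\det\cM=-1$, it follows that $s_l=\sin(\pi\eta_0^-)=O(l^{-3})$.

For $z_0<|z|<3z_1$ and bounded $\arg z$ we have $y_\pm=z^{1/2\pm L}(1+O(L^{-1}))$ and $zy_\pm'/y_\pm=\pm L+O(1)$. Write
\[
e_l=(2l-1)!!\,\big(a_-y_-+a_+(2z_1)^{-2L}y_+\big).
\]
At $z=z_1$ and $z=2z_1$, Lemma \ref{lem:jost} and \eqref{eq:large_order} give $e_l=(2l-1)!!\,z^{-l}(1+o(1))$. These two equations show that $a_-\to1$ and $a_+\to0$. At $z=kR$ the second term of $e_l$ and its derivative are thus smaller than the first term and its derivative by a factor $O(4^{-L})$. By \eqref{eq:large_order}, the number $H=(2l-1)!!\,a_-[y_-,u_l](kR)$ tends to $1$, and by \eqref{eq:F_sheets},
\[
F_l(k)=H+O(4^{-L}),\qquad F_l(ke^{i\pi})=e^{i\pi\eta_0^-}H+O(4^{-L}).
\]
This proves the claims on $F_l$. The last claim follows from the bounds $|E_l(k)|\leq Cl\,((2l-1)!!)^2|kR|^{-2l}$ and $\int_0^R|u_l(kr)|^2dr\leq Cl^{-1}((2l+1)!!)^{-2}|kR|^{2l}$.
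\end{proof}

\subsection{Continuation of the scattering amplitude}\label{sub:cont}

Let $V\in\mathcal V$ have center $0$. We write
\[
B=\{|x|<R\},\qquad q=V|_B,\qquad V_0=W(|x|)1_{\{|x|>R\}}.
\]
For $k>0$ let $A_0$ and $\psi_0$ be the amplitude and the scattering solution of $V_0$. Let $G(k)$ be the outgoing resolvent $(-\Delta+V_0-k^2-i0)^{-1}$, compressed to $L^2(B)$. Agmon's estimate $\|\langle x\rangle^{-1}R_0(k)\langle x\rangle^{-1}\|\leq C/k$ \cite{Ag} and a Neumann series show that
\begin{equation}\label{eq:agmon}
\|G(k)\|\leq C/k\qquad\text{for large }k>0.
\end{equation}
The resolvent identity gives the two potential formula
\begin{equation}\label{eq:two_potential}
\begin{gathered}
(1+G(k)q)\,\psi(\cdot\,;k,\theta)=\psi_0(\cdot\,;k,\theta)\quad\text{in }L^2(B),\\
A_V(k,\omega,\theta)=A_0(k,\omega,\theta)-\frac1{4\pi}\int_B\psi_0(x;k,-\omega)\,q(x)\,\psi(x;k,\theta)\,dx.
\end{gathered}
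\end{equation}
The potential $V_0$ is radial. In $B$ its regular radial solution is $u_l(kr)$, and its outgoing radial solution is $(F_lv_l+E_lu_l)(kr)$. The usual partial wave formulas \cite[Chapters 11 and 12]{Ne} therefore read
\begin{align}
\psi_0(x;k,\theta)&=\sum_l\frac{\Psi_l(x;k,\theta)}{F_l(k)}\quad\text{in }B,\qquad\Psi_l:=(2l+1)i^l\frac{u_l(kr)}{kr}P_l(\hat x\cdot\theta),\label{eq:psi0}\\
G(k)&=R_0(k)+\frac1k\sum_l\frac{E_l(k)}{F_l(k)}\,\Pi_l(k),\label{eq:G}\\
A_0(k,\omega,\theta)&=\frac1{2ik}\sum_l(2l+1)\Big(\frac{F_l(ke^{i\pi})}{F_l(k)}-1\Big)P_l(\omega\cdot\theta).\label{eq:A0}
\end{align}
Here $\Pi_l(k)$ is the operator on $L^2(B)$ with kernel
\[
\frac{2l+1}{4\pi}\,\frac{u_l(kr)u_l(kr')}{rr'}\,P_l(\hat x\cdot\hat x').
\]
It has finite rank, acts only in the subspace of angular momentum $l$, and has norm $\int_0^R|u_l(kr)|^2dr$. Note that $\Psi_l$, $\Pi_l$ and the compression of $R_0$ to $L^2(B)$ are entire in $k$. Hence they are the same on all sheets of $\Lambda$.

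\begin{prop}\label{prop:continuation}
The formulas \eqref{eq:two_potential}--\eqref{eq:A0} extend $G$, $\psi_0|_B$, $\psi|_B$ and $A_V(\cdot,\omega,\theta)$ to meromorphic functions of $k\in\Lambda$. Their poles lie in a discrete set that does not depend on $\omega,\theta$. Off this set, $A_V-A_0$ is real analytic in $(\omega,\theta)$.
\end{prop}

\begin{proof}
No $F_l$ vanishes identically, by \eqref{eq:F_high}. By Lemma \ref{lem:large_l}, only finitely many $F_l$ have zeros in a given compact subset of $\Lambda$. The same lemma and \eqref{eq:large_order} show that the remaining terms of the three series converge uniformly there. Thus $\psi_0$ and $A_0$ are meromorphic, and $G$ is a meromorphic family of compact operators with polar parts of finite rank. By \eqref{eq:agmon}, the operator $1+G(k)q$ is invertible for large $k>0$. Its inverse is then meromorphic on $\Lambda$ by the Fredholm theorem \cite[Theorem XIII.13]{ReS}. Finally, $|P_l(\hat x\cdot\theta)|\leq C^l$ for $\theta$ in a bounded subset of $\C^3$. So \eqref{eq:psi0} converges for complex $\theta$ as well, which gives the last claim.
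\end{proof}

\section{Recovery of the Tail}\label{sec:tail}

The aim of this section is the following result.

\begin{thm}\label{thm:tail}
Under the assumptions of Theorem \ref{thm:main}, the potentials $V_1$ and $V_2$ have the same tail and the same center.
\end{thm}

We first extract from the data a function that depends on the tail and the center only. Then we show that it determines them. By Lemma \ref{lem:large_l}, the series
\[
\sigma(w,t)=\sum_l(2l+1)s_l(w)P_l(t)
\]
converges uniformly for $t\in[-1,1]$ and bounded $w$. It is entire in $w$, and real when $w$ is real.

\begin{lem}\label{lem:defect}
Let $V\in\mathcal V$ satisfy \eqref{eq:tail}. Then $A_V(\cdot,\omega,\theta)$ is meromorphic on $\Lambda$, and for all $k>0$ outside a discrete set,
\begin{equation}\label{eq:defect}
\overline{A_V(k,\omega,\theta)}-A_V(ke^{i\pi},\omega,\theta)=\frac1k\,e^{-ik(\theta-\omega)\cdot x_0}\,\sigma(w(k),\omega\cdot\theta).
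\end{equation}
\end{lem}

\begin{proof}
A translation by $x_0$ multiplies the amplitude by the entire function $e^{ik(\theta-\omega)\cdot x_0}$. So we may assume that $x_0=0$. By \eqref{eq:F_conj}, replacing $k>0$ with $ke^{i\pi}$ in \eqref{eq:psi0} and \eqref{eq:G} replaces $\psi_0$ and the kernel of $G$ with their complex conjugates. Since $q$ is real, the integral in \eqref{eq:two_potential} is conjugated as well, and it cancels on the left side of \eqref{eq:defect}. Lemma \ref{lem:monodromy} and \eqref{eq:F_sheets} give $F_l(ke^{2\pi i})=F_l(k)+2is_lF_l(ke^{i\pi})$. Therefore
\[
\frac{F_l(ke^{2\pi i})}{F_l(ke^{i\pi})}=\overline{\Big(\frac{F_l(ke^{i\pi})}{F_l(k)}\Big)}+2is_l(w(k)).
\]
Inserting this in \eqref{eq:A0} proves \eqref{eq:defect}.
\end{proof}

\begin{lem}\label{lem:sigma}
Let $-1\leq t<1$. The entire function $k\mapsto\sigma(w(k),t)$ determines $c_2,\ldots,c_J$. It vanishes identically if and only if $W=0$.
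\end{lem}

\begin{proof}
We linearize $s_l$ at $w=0$. Put $n_l=v_l-iu_l$, so that $[n_l,u_l]=1$. For $w=0$ we have $\cM n_l=n_l$ and $\cM u_l=-u_l$. For general $w$, write a solution of \eqref{eq:ode} as $(y,y')=\beta_1(n_l,n_l')+\beta_2(u_l,u_l')$. Then $\beta_1'=-Q_wu_ly$ and $\beta_2'=Q_wn_ly$. Let $\Gamma$ be the upper unit half circle from $1$ to $-1$, and let $D=\int_\Gamma Q_wu_ln_l\,dz$. The diagonal entries of $\cM$ in the coordinates $(\beta_1(1),\beta_2(1))$ are $1-D$ and $-(1+D)$, up to errors $O(|w|^2)$. The function $Q_wu_ln_l$ is odd, so $D$ is $\pi i$ times its residue at $0$. The function $Q_wu_l^2$ is even and has no residue. Hence
\[
s_l(w)=-\pi\Res_{z=0}\big(Q_wu_lv_l\big)+O(|w|^2).
\]
Together with \eqref{eq:product} this gives $s_l(0)=0$ and
\[
\frac{\partial s_l}{\partial w_j}(0)=\frac12\int_{-1}^1\kappa_j(t)P_l(t)\,dt,\qquad\kappa_j(t):=\frac{(-1)^j\pi}{(2j-2)!}\,b(t)^{2j-3}.
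\]
By Cauchy's estimates, the series for $\partial_{w_j}\sigma(0,t)$ converges uniformly in $t$. It is the Legendre series of the continuous function $\kappa_j$. Consequently $\sigma(w,t)=\sum_j\kappa_j(t)w_j+O(|w|^2)$.

Now substitute $w_j=c_jk^{2j-2}$. The coefficient of $k^{2j-2}$ in $\sigma(w(k),t)$ is $\kappa_j(t)c_j$ plus a polynomial in $c_2,\ldots,c_{j-1}$ without constant term. As $\kappa_j(t)\neq0$ for $t<1$, both claims follow by induction on $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tail}]
We may use the same $J$ for both potentials and assume that the tail of $V_1$ is not zero. Let $x_1,x_2$ be the centers. Take a pair $(\omega,\theta)$ with $\omega\neq\theta$ that occurs in Hypothesis \ref{hyp}, and let $\sigma_1(k),\sigma_2(k)$ be the functions $\sigma(w(k),\omega\cdot\theta)$ of the two tails. The two amplitudes agree for $k\in I$, hence on $\Lambda$. By Lemma \ref{lem:defect},
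\[
e^{-ik(\theta-\omega)\cdot x_1}\sigma_1(k)=e^{-ik(\theta-\omega)\cdot x_2}\sigma_2(k),\qquad k>0.
\]
Both $\sigma_1$ and $\sigma_2$ are real, and $\sigma_1$ has only isolated zeros by Lemma \ref{lem:sigma}. Thus $e^{ik(\theta-\omega)\cdot(x_1-x_2)}$ is real for all $k>0$. This forces $(\theta-\omega)\cdot(x_1-x_2)=0$, and then $\sigma_1=\sigma_2$. By Lemma \ref{lem:sigma} the tails agree. In both cases (B) and (F) the available vectors $\theta-\omega$ span $\R^3$, so $x_1=x_2$.
\end{proof}

\section{Recovery of the Core}\label{sec:core}

In view of Theorem \ref{thm:tail}, we assume in this section that $V_1$ and $V_2$ have the center $0$ and a common tail $W\neq0$ outside a common ball $B$. We denote the cores by $q_1,q_2$ and set $f=q_1-q_2$. The number $k$ is real and large, and
\[
k_m=ke^{2\pi im}\in\Lambda,\qquad m=1,2,\ldots
\]
We write $s_l=s_l(w(k))$, and $\alpha_l=\alpha_l(k)=\arcsin s_l$ when $|s_l|<1$.

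Subsection \ref{sub:sheets} estimates the background on the sheets $k_m$, and Subsection \ref{sub:floquet} computes the numbers $\alpha_l$. Subsection \ref{sub:separation} contains the averaging over $m$. The two inverse problems are solved in Subsections \ref{sub:back} and \ref{sub:fixed}.

\subsection{The Born approximation on all sheets}\label{sub:sheets}

For a sequence $Z=(Z(m))_{m\geq1}$ and $\xi\in\R/2\pi\Z$ we write
\[
\widehat Z(\xi)=\lim_{M\to\infty}\frac1M\sum_{m=1}^MZ(m)e^{-im\xi}
\]
whenever the limit exists. Let $\cA$ be the algebra of complex sequences that are the sum of an absolutely convergent series $\sum_\xi a_\xi e^{im\xi}$ and a sequence tending to zero. For $Z\in\cA$ we have $\widehat Z(\xi)=a_\xi$, and $\|Z\|_\cA:=\sum_\xi|\widehat Z(\xi)|$ is a submultiplicative seminorm.

\begin{lem}\label{lem:sheets}
Let $\zeta_l(m)=1/F_l(k_m)$. There is a constant $C$ such that the following hold for all large $k$.
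\begin{enumerate}
\item $|\zeta_l(m)|\leq2$ and $\|G(k_m)\|\leq C/k$ for all $l$ and $m$.
\item $\zeta_l\in\cA$ and $\|\zeta_l\|_\cA\leq3$ for all $l$.
\item If $|s_l|\leq\frac12$, then $\|\zeta_l-e^{-2im\alpha_l}\|_\cA\leq C(|\alpha_l|+k^{-1/2})$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:F_high} we may assume that $F:=F_l(k)$ satisfies $|F-1|\leq\frac1{10}$ for all $l$. Induction from $\cM^2=1+2is_l\cM$ gives
\[
\cM^{2m}=a+ia'\cM,\qquad a=(-1)^{m-1}U_{2m-2}(s_l),\quad a'=(-1)^{m-1}U_{2m-1}(s_l).
\]
The point is that $a$ and $a'$ are real. By \eqref{eq:F_sheets} and \eqref{eq:F_conj} we have $F_l(k_m)=aF+ia'\overline F$, and hence
\begin{equation}\label{eq:F_lower}
|F_l(k_m)|\geq\tfrac45\sqrt{a^2+a'^2}.
\end{equation}
Taking determinants shows that $a^2+a'^2-2s_laa'=1$. So $a^2+a'^2\geq\frac12$ if $|s_l|<1$. If $|s_l|\geq1$, then $|a'|\geq U_{2m-1}(1)=2m$. In both cases $|\zeta_l(m)|\leq2$. Next, $[e_l,\overline{e_l}]=-2i$ gives
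\[
\frac{E_l(k_m)}{F_l(k_m)}-\frac{E_l(k)}{F_l(k)}=\frac{[e_l,\cM^{2m}e_l]}{F\,F_l(k_m)}=\frac{2a'}{F\,F_l(k_m)},
\]
and this is at most $3$ in modulus by \eqref{eq:F_lower}. The operators $\Pi_l(k)$ act in orthogonal subspaces and have norm at most $2R$ by Lemma \ref{lem:bessel}. Thus \eqref{eq:G} gives $\|G(k_m)-G(k)\|\leq6R/k$, and (1) follows from \eqref{eq:agmon}.

If $|s_l|\geq1$, then $\zeta_l(m)\to0$ and (2) is clear. Let $|s_l|<1$ and $\alpha=\alpha_l$. The eigenvalues of $\cM$ are $e^{i\alpha}$ and $-e^{-i\alpha}$. Therefore $F_l(ke^{in\pi})=pe^{in\alpha}+p'(-1)^ne^{-in\alpha}$, and the cases $n=0,1$ give
\[
p=\frac{Fe^{-i\alpha}+\overline F}{2\cos\alpha},\qquad p'=\frac{Fe^{i\alpha}-\overline F}{2\cos\alpha}.
\]
We have $|p|^2-|p'|^2=\operatorname{Re}(F^2)/\cos\alpha$ and $|p|+|p'|\leq2|F|/\cos\alpha$. Hence $|p|-|p'|\geq\operatorname{Re}(F^2)/(2|F|)\geq\frac13$. The expansion
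\[
\zeta_l(m)=\frac1p\sum_{n=0}^\infty\Big(-\frac{p'}p\Big)^ne^{-2i(2n+1)m\alpha}
\]
now proves (2). It also proves (3), because $|p-1|+|p'|\leq C(|\alpha|+k^{-1/2})$ when $|s_l|\leq\frac12$.
\end{proof}

Let $\psi_1,\psi_2$ be the continued scattering solutions of $V_1,V_2$ in $B$. The functions $\Psi_l$ are orthogonal in $L^2(B)$, and their sum is $e^{ik\theta\cdot x}$. By Lemma \ref{lem:bessel}, and by Parseval's identity for this plane wave and its angular gradient, we have for $k\geq1$
\begin{equation}\label{eq:Psi}
\|\Psi_l\|^2\leq CLk^{-2},\qquad\sum_l\|\Psi_l\|^2\leq C,\qquad\sum_lL^2\|\Psi_l\|^2\leq Ck^2.
\end{equation}
Part (1) of Lemma \ref{lem:sheets} and \eqref{eq:two_potential} now show that for large $k$ none of the points $k_m$ is a pole, and that
\begin{equation}\label{eq:born}
\|\psi_0(\cdot\,;k_m,\theta)\|_{L^2(B)}\leq C,\qquad\|(\psi_j-\psi_0)(\cdot\,;k_m,\theta)\|_{L^2(B)}\leq C/k,\quad j=1,2,
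\end{equation}
uniformly in $m$ and $\theta$.

\subsection{The Floquet exponents at high energy}\label{sub:floquet}

Define
\[
\Phi(\rho)=\frac\pi2\sum_{j=2}^Jc_j\,4^{1-j}\binom{2j-2}{j-1}\rho^{1-2j}.
\]

\begin{lem}\label{lem:floquet}
If $k\to\infty$ and $L/k$ stays in a compact subset of $(0,\infty)$, then $|s_l|<1$ and
\[
\alpha_l(k)=-k^{-1}\Phi(L/k)+O(k^{-3})
\]
uniformly.
\end{lem}

\begin{proof}
We compute the trace of $\cM$ along a small closed curve around the origin on which the equation is oscillatory. Put $\rho=L/k$, $z=Lt$ and $y=z^{1/2}\tilde y$. Then \eqref{eq:ode} becomes
\[
(t\partial_t)^2\tilde y=\big(L^2(1-t^2)+(\rho t)^2W(\rho t)\big)\tilde y.
\]
For small $|t|$ we make the Liouville transformation
\[
\xi=\log t+\int_0^t\frac{\sqrt{1-\tau^2}-1}{\tau}\,d\tau,\qquad Y=(1-t^2)^{1/4}\tilde y.
\]
The map $t\mapsto e^\xi$ is odd and biholomorphic near $0$, and $\partial_\xi^2Y=(L^2+\chi)Y$ with
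\[
\chi=\frac{(\rho t)^2W(\rho t)}{1-t^2}+\chi_0(t),\qquad\chi_0=(1-t^2)^{-1/4}\partial_\xi^2(1-t^2)^{1/4}.
\]
The function $\chi_0$ is even and holomorphic near $t=0$, and $\chi_0(0)=0$. Fix a large negative number $\xi_0$ and put $\xi=\xi_0+i\phi$ with $\phi\in\R$. We obtain Hill's equation
\begin{equation}\label{eq:hill}
\partial_\phi^2Y+(L^2+\chi)Y=0.
\end{equation}
Here $\chi$ is $\pi$-periodic in $\phi$, and it is bounded with all its derivatives, uniformly in $\rho$. The shift $\phi\mapsto\phi+\pi$ corresponds to $z\mapsto ze^{i\pi}$. If $\Delta$ denotes the trace of the period map of \eqref{eq:hill}, we thus have $\tr\cM=(-1)^li\Delta$.

Let $h=L+\chi/(2L)$. The functions $h^{-1/2}\exp(\pm i\int_0^\phi h)$ solve the equation obtained from \eqref{eq:hill} by replacing $L^2+\chi$ with
\[
h^2-h^{1/2}\partial_\phi^2h^{-1/2}=L^2+\chi+O(L^{-2}).
\]
In the variables $(Y,L^{-1}\partial_\phi Y)$ the propagators of this comparison equation are bounded over a period, and the two first order systems differ by $O(L^{-3})$. By Gronwall's inequality their period maps differ by $O(L^{-3})$. Hence
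\[
\Delta=2\cos(\pi L+\gamma)+O(L^{-3}),\qquad\gamma=\frac1{2L}\int_0^\pi\chi\,d\phi.
\]
Since $i\,d\phi=\sqrt{1-t^2}\,dt/t$, the residue theorem gives
\[
\gamma=\frac\pi{2L}\Res_{t=0}\frac{(\rho t)^2W(\rho t)}{t\sqrt{1-t^2}}=k^{-1}\Phi(\rho).
\]
Finally $\cos(\pi L+\gamma)=-(-1)^l\sin\gamma$. So $s_l=-\sin\gamma+O(k^{-3})$, and the claim follows.
\end{proof}

For $0<\delta<1$ we introduce the set of angular momenta
\[
\cL=\cL(k,\delta)=\{l:\ \delta\leq L/k\leq1/\delta\}.
\]
By Lemmas \ref{lem:sheets} and \ref{lem:floquet}, for fixed $\delta$ we have
\begin{equation}\label{eq:pure}
\sup_{l\in\cL}\|\zeta_l-e^{-2im\alpha_l}\|_\cA\longrightarrow0\qquad\text{as }k\to\infty.
\end{equation}

\begin{lem}\label{lem:distinct}
There is a countable set $\cE\subset(0,\infty)$ with the following property. Fix $\delta\in(0,1)$ and $N\geq0$, and let $k\notin\cE$ be large enough. If $l_1,l_1',l_2,l_2'\in\cL$ satisfy $|l_1-l_1'|\leq N$, $|l_2-l_2'|\leq N$ and
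\[
\alpha_{l_1}+\alpha_{l_1'}\equiv\alpha_{l_2}+\alpha_{l_2'}\pmod\pi,
\]
then $l_1+l_1'=l_2+l_2'$.
\end{lem}

\begin{proof}
For any four indices, the function $\alpha_{l_1}+\alpha_{l_1'}-\alpha_{l_2}-\alpha_{l_2'}$ is real analytic on the open set of $k>0$ where it is defined. Let $\cE$ consist of the isolated zeros of all these functions. This set is countable.

Now take $k$ and four indices as in the statement. By Lemma \ref{lem:floquet}, the corresponding function is defined and of size $O(k^{-1})$ on $[k,2k]$. So it vanishes at $k$. As $k\notin\cE$, it vanishes on all of $[k,2k]$. Put $\rho_i=(l_i+l_i'+1)/(2k)$. We apply Lemma \ref{lem:floquet} at the wave number $k/\lambda$ and expand $\Phi$ at the midpoints $\lambda\rho_i$. The first order terms cancel, and we obtain
\[
|\Phi(\lambda\rho_1)-\Phi(\lambda\rho_2)|\leq C_{\delta,N}\,k^{-2}\qquad\text{for all }\lambda\in[\tfrac12,1].
\]
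The powers $\lambda^{1-2j}$ are linearly independent, and some $c_j$ is not zero. For this $j$ it follows that $\rho_1^{1-2j}-\rho_2^{1-2j}=O(k^{-2})$, and hence $\rho_1-\rho_2=O(k^{-2})$. But $2k(\rho_1-\rho_2)$ is an integer, so it is zero for large $k$.
\end{proof}

\subsection{Separation of the partial waves}\label{sub:separation}

\begin{lem}\label{lem:separation}
Let $(X_\iota)_{\iota\in\cI}$ be an absolutely summable family in a Hilbert space. Let $Z_\iota\in\cA$ satisfy $|Z_\iota(m)|\leq9$ and $\|Z_\iota\|_\cA\leq9$, and suppose that
\[
\Big\|\sum_{\iota\in\cI}Z_\iota(m)X_\iota\Big\|\leq\eta\qquad\text{for all }m.
\]
Let $\cI_0\subset\cI$ be finite, and suppose that $\|Z_\iota-e^{im\xi_\iota}\|_\cA\leq\eps$ for $\iota\in\cI_0$, where $\xi_\iota\in\R/2\pi\Z$. Then
\[
\sum_\xi\Big\|\sum_{\iota\in\cI_0,\ \xi_\iota=\xi}X_\iota\Big\|\leq\eta\,|\cI_0|^{1/2}+\eps\sum_{\iota\in\cI_0}\|X_\iota\|+9\sum_{\iota\notin\cI_0}\|X_\iota\|.
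\]
\end{lem}

\begin{proof}
Put $S(m)=\sum_{\cI}Z_\iota(m)X_\iota$ and $S_0(m)=\sum_{\cI_0}e^{im\xi_\iota}X_\iota$. Let $\Xi=\{\xi_\iota:\iota\in\cI_0\}$. The quantity to be estimated is $\sum_{\xi\in\Xi}\|\widehat{S_0}(\xi)\|$. By dominated convergence, $\widehat S(\xi)=\sum_\iota\widehat{Z_\iota}(\xi)X_\iota$. Hence $\sum_\xi\|\widehat S(\xi)-\widehat{S_0}(\xi)\|$ is bounded by the last two terms on the right. Distinct characters are orthonormal for the mean over $m$, so Bessel's inequality gives $\sum_{\xi\in\Xi}\|\widehat S(\xi)\|^2\leq\eta^2$. By the Cauchy--Schwarz inequality, $\sum_{\xi\in\Xi}\|\widehat S(\xi)\|\leq\eta|\cI_0|^{1/2}$.
\end{proof}

In the rest of the paper the constants $C$ do not depend on $k$, $m$, $l$ or $\delta$. The symbol $o(1)$ refers to the limit along a sequence $k\to\infty$ with $k\notin\cE$, for fixed $\delta$.

\subsection{Backscattering data}\label{sub:back}

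\begin{prop}\label{prop:back}
If $V_1$ and $V_2$ are as in this section and satisfy \textup{(B)}, then $q_1=q_2$.
\end{prop}

\begin{proof}
The term $A_0$ is common to both amplitudes. By Proposition \ref{prop:continuation}, the equality (B) therefore extends first to all $\theta\in\Sph$ and then to $\Lambda$. From \eqref{eq:two_potential} and \eqref{eq:born} we get
\begin{equation}\label{eq:back_born}
\Big|\int_Bf(x)\,\psi_0(x;k_m,\theta)^2\,dx\Big|\leq\frac Ck\qquad\text{for all $m$ and $\theta$.}
\end{equation}
Fix a spherical harmonic $Y$ of degree $N$, and put $f_Y(r)=\int_{\Sph}f(r\hat x)Y(\hat x)\,d\hat x$. It suffices to show that $f_Y=0$. We integrate in $\theta$ against $Y$ in \eqref{eq:back_born} and insert \eqref{eq:psi0}. This gives
\[
\Big|\sum_{l,l'}\zeta_l(m)\zeta_{l'}(m)X_{ll'}\Big|\leq\frac Ck,\qquad X_{ll'}:=\int_{\Sph}\int_Bf\,\Psi_l\Psi_{l'}\,dx\;Y(\theta)\,d\theta.
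\]
By the Funk--Hecke formula,
\begin{equation}\label{eq:X}
X_{ll'}=\frac{2\pi\,i^{l+l'}(2l+1)(2l'+1)}{k^2}\int_{-1}^1P_lP_{l'}P_N\,dt\int_0^Rf_Y(r)u_l(kr)u_{l'}(kr)\,dr.
\end{equation}
This vanishes outside the set $\cI$ of pairs with $|l-l'|\leq N$ and $l+l'\equiv N\pmod2$.

Let $\cI_0=\cI\cap(\cL\times\cL)$. It has $O(k/\delta)$ elements. Since $|X_{ll'}|\leq C\|\Psi_l\|\|\Psi_{l'}\|$, the estimates \eqref{eq:Psi} give $\sum_\cI|X_{ll'}|\leq C$ and, for large $k$,
\[
\sum_{\cI\setminus\cI_0}|X_{ll'}|\leq C\sum_{L\leq2\delta k}\|\Psi_l\|^2+C\sum_{L\geq k/(2\delta)}\|\Psi_l\|^2\leq C\delta^2.
\]
We apply Lemma \ref{lem:separation} with $Z_{ll'}=\zeta_l\zeta_{l'}$ and $\xi_{ll'}=-2(\alpha_l+\alpha_{l'})$. By \eqref{eq:pure} we can take $\eps=o(1)$. By Lemma \ref{lem:distinct}, pairs in $\cI_0$ with the same frequency have the same sum $l+l'$. Hence
\begin{equation}\label{eq:back_sum}
\sum_n|\Sigma_n|\leq C\delta^2+o(1),\qquad\text{where}\quad\Sigma_n:=\sum_{(l,l')\in\cI_0,\ l+l'=n}X_{ll'}.
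\end{equation}

Let $n\equiv N\pmod2$ and $n/(2k)\to\rho\in(\delta,1/\delta)$. For large $k$ the terms of $\Sigma_n$ correspond to the differences $d=l'-l\in\{-N,-N+2,\ldots,N\}$. By \eqref{eq:angular_limit} with $\nu=0$,
\[
l\int_{-1}^1P_lP_{l+d}P_N\,dt\longrightarrow\gamma_d:=\frac1\pi\int_0^\pi P_N(\cos\vartheta)\cos d\vartheta\,d\vartheta.
\]
The numbers $\gamma_d$ are the Fourier coefficients of $P_N(\cos\vartheta)$, so $\sum_d\gamma_dT_{|d|}=P_N$. Now \eqref{eq:X} and Lemma \ref{lem:radial_limit} give
\[
k\,i^{-n}\Sigma_n\longrightarrow4\pi\rho\,(\cC_{P_N}f_Y)(\rho).
\]
The points $n/(2k)$ have spacing $1/k$. So the sum in \eqref{eq:back_sum} is the integral of the step function that equals $k|\Sigma_n|$ on $[n/(2k),n/(2k)+1/k)$. Fatou's lemma yields
\[
\int_\delta^{1/\delta}\rho\,|(\cC_{P_N}f_Y)(\rho)|\,d\rho\leq C\delta^2.
\]
Letting $\delta\to0$ shows that $\cC_{P_N}f_Y=0$. Since $P_N(1)=1$, Lemma \ref{lem:abel} gives $f_Y=0$.
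\end{proof}

\subsection{Fixed angle data}\label{sub:fixed}

\begin{prop}\label{prop:fixed}
If $V_1$ and $V_2$ are as in this section and satisfy \textup{(F)}, then $q_1=q_2$.
\end{prop}

\begin{proof}
As before, the equality (F) extends to all $\omega\in\Sph$ and to $\Lambda$. Let $g_m=(q_1\psi_1-q_2\psi_2)(\cdot\,;k_m,\theta_0)$. By \eqref{eq:two_potential} and \eqref{eq:psi0},
\[
\sum_l\zeta_l(m)\int_B\Psi_l(x;k,-\omega)\,g_m(x)\,dx=0\qquad\text{for all }\omega\in\Sph.
\]
The $l$th term is a spherical harmonic of degree $l$ in $\omega$, and $\zeta_l(m)\neq0$. So every integral vanishes. Define $\cJ\colon L^2(\Sph)\to L^2(B)$ by
\[
(\cJ Y)(x)=r^{-1}u_l(kr)Y(\hat x)\qquad\text{for $Y$ of degree $l$.}
\]
Then $\|\cJ\|^2\leq2R$ by Lemma \ref{lem:bessel}, and we have shown that $\cJ^*g_m=0$. By \eqref{eq:born}, it follows that
\[
\Big\|\sum_l\zeta_l(m)X_l\Big\|_{L^2(\Sph)}\leq\frac Ck\quad\text{for all }m,\qquad X_l:=\cJ^*\big(f\,\Psi_l(\cdot\,;k,\theta_0)\big).
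\]
We have $\|X_l\|\leq C\|\Psi_l\|$. From \eqref{eq:Psi} and the Cauchy--Schwarz inequality we get, for large $k$,
\[
\sum_{l\in\cL}\|X_l\|\leq C(k/\delta)^{1/2},\qquad\sum_{l\notin\cL}\|X_l\|\leq C(\delta k)^{1/2}.
\]
The frequencies $\xi_l=-2\alpha_l$ with $l\in\cL$ are distinct modulo $2\pi$, by Lemma \ref{lem:distinct} with $N=0$. Thus Lemma \ref{lem:separation} with $\cI_0=\cL$ and \eqref{eq:pure} give
\begin{equation}\label{eq:fixed_sum}
k^{-1/2}\sum_{l\in\cL}\|X_l\|\leq C\delta^{1/2}+o(1).
\end{equation}

Take spherical coordinates $(r,\vartheta,\varphi)$ with the pole at $\theta_0$. For integers $d\geq0$ and $\nu$ put
\[
f_{d,\nu}(r)=\int_0^{2\pi}\!\!\int_0^\pi f(r,\vartheta,\varphi)\cos\Big(d\vartheta+\frac{\nu\pi}2\Big)e^{-i\nu\varphi}\,d\vartheta\,d\varphi.
\]
Pairing $X_l$ with the unit vector $Y^\nu_{l+d}$ shows that
\[
\|X_l\|\geq\frac{\sqrt{4\pi(2l+1)}}{k}\,\Big|\int f\;u_l(kr)u_{l+d}(kr)\;\sin\vartheta\,Y_l^0\,\overline{Y_{l+d}^\nu}\;dr\,d\vartheta\,d\varphi\Big|.
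\]
Let $l/k\to\rho>0$. The radial and the angular factor converge weakly, by Lemma \ref{lem:radial_limit} and \eqref{eq:angular_limit}. Their product is bounded in $L^{3/2}(dr\,d\vartheta\,d\varphi)$. Testing against tensor products shows that it converges weakly to the product of the limits. Therefore
\[
\liminf k^{1/2}\|X_l\|\geq\frac{\sqrt{8\pi\rho}}{4\pi^2}\,|(\cC_{T_d}f_{d,\nu})(\rho)|.
\]
Fatou's lemma and \eqref{eq:fixed_sum} now give
\[
\int_\delta^{1/\delta}\rho^{1/2}\,|(\cC_{T_d}f_{d,\nu})(\rho)|\,d\rho\leq C\delta^{1/2}.
\]
We let $\delta\to0$ and use Lemma \ref{lem:abel} with $T_d(1)=1$. This shows that $f_{d,\nu}=0$ for all $d$ and $\nu$. For fixed $\nu$ the functions $\cos(d\vartheta+\nu\pi/2)$, $d\geq0$, form up to signs the cosine system or the sine system. Both are complete in $L^2(0,\pi)$, and hence $f=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:tail} the two potentials have the same center and the same nonzero tail. A common translation preserves Hypothesis \ref{hyp}, and the radius in \eqref{eq:tail} can be increased. So we are in the setting of Section \ref{sec:core}, and the cores agree by Proposition \ref{prop:back} or Proposition \ref{prop:fixed}.
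\end{proof}

\begin{thebibliography}{99}

\bibitem{Ag} S. Agmon, \emph{Spectral properties of Schr\"odinger operators and scattering theory}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{2} (1975), 151--218.

\bibitem{BLM} A. Bayliss, Y. Li and C. S. Morawetz, \emph{Scattering by a potential using hyperbolic methods}, Math. Comp. \textbf{52} (1989), 321--338.

\bibitem{CH} T. J. Christiansen and P. D. Hislop, \emph{Some remarks on resonances in even-dimensional Euclidean scattering}, Trans. Amer. Math. Soc. \textbf{368} (2016), 1361--1385.

\bibitem{Co} A. M. Cormack, \emph{Representation of a function by its line integrals, with some radiological applications}, J. Appl. Phys. \textbf{34} (1963), 2722--2727.

\bibitem{ER} G. Eskin and J. Ralston, \emph{The inverse backscattering problem in three dimensions}, Comm. Math. Phys. \textbf{124} (1989), 169--215.

\bibitem{Ga1} B. Gao, \emph{Solutions of the Schr\"odinger equation for an attractive $1/r^6$ potential}, Phys. Rev. A \textbf{58} (1998), 1728--1734.

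\bibitem{Ga2} B. Gao, \emph{Quantum-defect theory for $-1/r^4$-type interactions}, Phys. Rev. A \textbf{88} (2013), 022701.

\bibitem{GU} A. Greenleaf and G. Uhlmann, \emph{Recovering singularities of a potential from singularities of scattering data}, Comm. Math. Phys. \textbf{157} (1993), 549--572.

\bibitem{JS} M. S. Joshi and A. S\'a Barreto, \emph{Recovering asymptotics of short range potentials}, Comm. Math. Phys. \textbf{193} (1998), 197--208.

\bibitem{Kr} I. Krasikov, \emph{Approximations for the Bessel and Airy functions with an explicit error term}, LMS J. Comput. Math. \textbf{17} (2014), 209--225; see also arXiv:1107.2007.

\bibitem{MU} R. Melrose and G. Uhlmann, \emph{Generalized backscattering and the Lax--Phillips transform}, Serdica Math. J. \textbf{34} (2008), 355--372.

\bibitem{Ne} R. G. Newton, \emph{Scattering Theory of Waves and Particles}, 2nd ed., Springer, 1982.

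\bibitem{Ol} F. W. J. Olver, \emph{Asymptotics and Special Functions}, Academic Press, 1974.

\bibitem{OSR} T. F. O'Malley, L. Spruch and L. Rosenberg, \emph{Modification of effective-range theory in the presence of a long-range ($r^{-4}$) potential}, J. Math. Phys. \textbf{2} (1961), 491--498.

\bibitem{RS1} Rakesh and M. Salo, \emph{The fixed angle scattering problem and wave equation inverse problems with two measurements}, Inverse Problems \textbf{36} (2020), 035005.

\bibitem{RS2} Rakesh and M. Salo, \emph{Fixed angle inverse scattering for almost symmetric or controlled perturbations}, SIAM J. Math. Anal. \textbf{52} (2020), 5467--5499.

\bibitem{RU} Rakesh and G. Uhlmann, \emph{Uniqueness for the inverse backscattering problem for angularly controlled potentials}, Inverse Problems \textbf{30} (2014), 065005.

\bibitem{ReS} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics}, Vols. III and IV, Academic Press, 1979 and 1978.

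\bibitem{Ru} A. Ruiz, \emph{Recovery of the singularities of a potential from fixed angle scattering data}, Comm. Partial Differential Equations \textbf{26} (2001), 1721--1738.

\bibitem{RV} A. Ruiz and A. Vargas, \emph{Partial recovery of a potential from backscattering data}, Comm. Partial Differential Equations \textbf{30} (2005), 67--96.

\bibitem{St1} P. Stefanov, \emph{A uniqueness result for the inverse back-scattering problem}, Inverse Problems \textbf{6} (1990), 1055--1064.

\bibitem{St2} P. Stefanov, \emph{Generic uniqueness for two inverse problems in potential scattering}, Comm. Partial Differential Equations \textbf{17} (1992), 55--68.

\bibitem{Sz} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., American Mathematical Society, 1975.

\bibitem{Wa} G. N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge University Press, 1944.

\bibitem{WY} R. Weder and D. Yafaev, \emph{On inverse scattering at a fixed energy for potentials with a regular behaviour at infinity}, Inverse Problems \textbf{21} (2005), 1937--1952.

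\end{thebibliography}

\end{document}
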